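\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Dg}{\mathcal D}
\newcommand{\hg}{\mathfrak h}
\newcommand{\bb}{{\bf b}}
\newcommand{\cc}{{\bf c}}
\newcommand{\ee}{{\bf e}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On the spectrum of a Bloch-Torrey vector operator:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almog and Helffer on the spectrum and resolvent of the Bloch-Torrey operator in $L^2(\R,\C^3)$ with an affine magnetic field. It uses three integrations by parts and one comparison with the complex harmonic oscillator. The resolvent estimate in their preprint is false near $\pm i$ because of one exponent. We show this, prove the estimate with the optimal exponent, and recover the original one away from the lines $\Im\Lambda=\pm1$. We also give a short proof of their result for a finite interval.
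\end{abstract}

\section{Introduction}
\subsection{The Bloch-Torrey operator}
When relaxation is neglected, the magnetization of spins diffusing in a magnetic field $\bb$ obeys Torrey's equation \cite{To}
\[
\partial_t{\bf m}=D\Delta{\bf m}-\gamma\,\bb\times{\bf m}\,.
\]
Almog and Helffer \cite{AH} studied its generator for weak diffusion, when the field is an affine function of one variable and its direction is not constant. In their normalization $\bb(x)=(1,0,x)$, and the operator is
\begin{equation}\label{eq:B}
\B_\epsilon u=-\epsilon^2u''-\bb\times u=-\epsilon^2u''+Mu\,,\qquad
M(x)=\begin{pmatrix}0&x&0\\-x&0&1\\0&-1&0\end{pmatrix},
\end{equation}
with domain
\[
D(\B_\epsilon)=\{u\in H^2(\R,\C^3)\,|\,\bb\times u\in L^2(\R,\C^3)\}\,.
\]

\subsection{Main statements}
For $n\ge1$ and $\varrho>0$ put
\[
z_n=\frac{2n-1}{2}(1+i)\,,\qquad \kappa_n^0(\epsilon)=i+\epsilon z_n\,,\qquad N_\varrho=\Big\lfloor\varrho+\frac12\Big\rfloor\,.
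\]
Let $\Dg(\hat R,\varrho,\epsilon)$ be the set of non-real $\Lambda$ with $\Re\Lambda\le\varrho\epsilon$ whose distance from $\kappa_n^0(\epsilon)$ and from $\overline{\kappa_n^0(\epsilon)}$ is at least $\hat R\epsilon^2$ for every $n\le N_\varrho$. The following is \cite[Theorem 1.3]{AH}, with one necessary correction.\footnote{All references to \cite{AH} are to the arXiv version of September 2020. We have not compared it with the journal text.}

\begin{theorem}\label{thm:line}
The operator $\B_\epsilon$ has the following properties.
\begin{enumerate}
\item $\sigma(\B_\epsilon)$ is invariant under complex conjugation.
\item $[0,+\infty)\subset\sigma(\B_\epsilon)$.
\item For every $N\ge1$ there are $\epsilon_0,\hat C>0$ such that, for $0<\epsilon\le\epsilon_0$, $\B_\epsilon$ has algebraically simple eigenvalues $\kappa_1(\epsilon),\dots,\kappa_N(\epsilon)$ with
\[
|\kappa_n(\epsilon)-\kappa_n^0(\epsilon)|\le\hat C\epsilon^2\,.
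\]
\item For every $\varrho>0$ there are $C>0$ and $\hat R_0>1$ such that, whenever $\hat R_0<\hat R<[\sqrt2\,\epsilon]^{-1}$, each $\Lambda\in\Dg(\hat R,\varrho,\epsilon)$ lies in the resolvent set and
\begin{equation}\label{eq:res}
\|(\B_\epsilon-\Lambda)^{-1}\|\le C\Big(1+\frac{\epsilon^{2/3}}{|\Im\Lambda|^2}+\frac1{\hat R\epsilon^2}\Big)\,.
\end{equation}
If in addition $\big||\Im\Lambda|-1\big|\ge\eta>0$, then, with $C_\eta$ depending only on $\varrho$ and $\eta$,
\begin{equation}\label{eq:old}
\|(\B_\epsilon-\Lambda)^{-1}\|\le C_\eta\Big(1+\frac{\epsilon^{2/3}}{|\Im\Lambda|^2}+\frac1{\hat R\epsilon^{5/3}}\Big)\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:false}
In \cite{AH}, \eqref{eq:old} is asserted on all of $\Dg(\hat R,\varrho,\epsilon)$. With a constant independent of $\epsilon$ this is false for every $\varrho>0$, since it contradicts item 3. Indeed, take $\hat R=1/(2\epsilon)$ and $\Lambda=i$. As $|i-\kappa_n^0|\ge\epsilon/\sqrt2>\hat R\epsilon^2$, we have $i\in\Dg(\hat R,\varrho,\epsilon)$. The right-hand side of \eqref{eq:old} is $O(\epsilon^{-2/3})$, whereas for small $\epsilon$
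\[
\|(\B_\epsilon-i)^{-1}\|\ge|\kappa_1(\epsilon)-i|^{-1}\ge\epsilon^{-1}\,.
\]
The same example shows that the exponent of $\epsilon$ in the last term of \eqref{eq:res} cannot be lowered. The discrepancy appears to arise in \cite[\S3.5]{AH}, where a factor $(\omega^2-\lambda)^{1/2}$, of size $\epsilon^{-1/3}$, is left out of the rescaled right-hand side.
\end{remark}

The second result is \cite[Theorem 1.5]{AH}, unchanged.

\begin{theorem}\label{thm:interval}
Let $\B_\epsilon^I$ be the Dirichlet realization of \eqref{eq:B} on a bounded interval $I$. Its domain is $H^2(I,\C^3)\cap H^1_0(I,\C^3)$, and
\[
\lim_{\epsilon\to0}\epsilon^{-2}\inf\Re\,\sigma(\B_\epsilon^I)=\rho_0:=\inf_{\varphi\in H^1_0(I)\setminus\{0\}}\frac{\|\varphi'\|^2+\|(x\varphi)'\|^2}{\|(1+x^2)^{1/2}\varphi\|^2}\,.
\]
\end{theorem}

The only earlier proof of Theorem \ref{thm:line} known to us is that of \cite{AH}. It applies the Fourier transform, eliminates two components, and arrives at a quartic oscillator which depends nonlinearly on $\Lambda$. This is then analyzed by analytic dilation, weighted estimates and high-energy resolvent bounds. We keep the system in the variable $x$ and estimate $\|(M-i\Im\Lambda)u\|$ once, in Lemma \ref{lem:max}. All the resolvent bounds, and the eigenvalues, are derived from that lemma.

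Several ingredients have precedents. The Weyl sequence of \S\ref{ss:ess} and the multiplier $Mu$ come from \cite[\S2]{AH}, where the latter serves to identify the domain. The complex harmonic oscillator is also the model in \cite{AH}. Near the real axis we use the argument by which spectral points of positive type in a Krein space give first-order resolvent growth \cite{LMM}. For $\Im\Lambda>1$ we adapt the level-set argument for scalar operators $-\epsilon^2\Delta+iV$ found in \cite{We,CG}; see also \cite{GGN}. Projecting on an eigenvector of $M$ is the usual adiabatic reduction; see \cite{KRRS} for its use in proving norm-resolvent convergence. Harmonic approximation for scalar non-selfadjoint operators is treated in \cite{ABM,Ma}. The compactness argument for Theorem \ref{thm:interval} is modeled on the one for large drifts in \cite{BHN}. From the literature we use only standard perturbation theory \cite{Ka} and the textbook facts on two model operators stated in \S\ref{ss:acc} and \S\ref{ss:osc}.

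Section \ref{s2} contains the basic properties of $\B_\epsilon$ and the key estimate. Theorem \ref{thm:line} is proved in Section \ref{s3}, and Theorem \ref{thm:interval} in Section \ref{s4}.

\section{Properties of the operator}\label{s2}
We write $\|\cdot\|$ for the $L^2$ norm and $\langle u,v\rangle=\int u\cdot\bar v\,dx$, where the dot is bilinear. The spectral parameter is $\Lambda=\Lambda_r+i\tau$ with $\Lambda_r,\tau\in\R$. The matrix $K=-iM$ is Hermitian, and
\[
\B_\epsilon-\Lambda=-\epsilon^2\frac{d^2}{dx^2}-\Lambda_r+i(K-\tau)\,.
\]

\subsection{Accretivity and symmetries}\label{ss:acc}
The complex Airy operators $-\epsilon^2d^2/dx^2\pm ix$, with domain $\{v\in H^2(\R)\,|\,xv\in L^2\}$, are closed and adjoint to each other, and $C_0^\infty$ is a core for them \cite[Chapter 14]{He}. Now $M=M(0)+xM'$, and a constant unitary matrix diagonalizes $M'$, with eigenvalues $\pm i,0$. Up to the bounded term $M(0)$, $\B_\epsilon$ is therefore the direct sum of these two operators and $-\epsilon^2d^2/dx^2$. Hence $\B_\epsilon$ is closed, $C_0^\infty$ is a core, and $\B_\epsilon^*=-\epsilon^2d^2/dx^2-M$ on the same domain.

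As $M$ is real, $\B_\epsilon$ commutes with complex conjugation. This proves item 1 of Theorem \ref{thm:line}, and shows that the resolvent has the same norm at $\Lambda$ and at $\bar\Lambda$.

Let $P={\rm diag}(1,-1,1)$. Then $PMP=-M$, so $\B_\epsilon^*=P\B_\epsilon P$. Thus $(\B_\epsilon-\Lambda)^*$ is antiunitarily equivalent to $\B_\epsilon-\Lambda$, and a lower bound for one holds for the other. Consequently, for $m>0$,
\begin{equation}\label{eq:crit}
\|(\B_\epsilon-\Lambda)u\|\ge m\|u\|\ \text{ on } C_0^\infty
\quad\Longrightarrow\quad
\Lambda\notin\sigma(\B_\epsilon),\ \ \|(\B_\epsilon-\Lambda)^{-1}\|\le m^{-1}.
\end{equation}
Since $\Re\langle\B_\epsilon u,u\rangle\ge0$, we get in particular
\begin{equation}\label{eq:acc}
\|(\B_\epsilon-\Lambda)^{-1}\|\le|\Lambda_r|^{-1}\qquad\text{for }\Lambda_r<0\,.
\end{equation}

\subsection{Essential spectrum}\label{ss:ess}
Put $r=\sqrt{1+x^2}$. The eigenvalues of $K(x)$ are $r,0,-r$, with orthonormal eigenvectors $\ee,\cc,\bar\ee$, where
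\[
\ee=\frac1{\sqrt2}\Big(\frac xr,\,i,\,-\frac1r\Big)\,,\qquad \cc=\frac1r(1,0,x)\,.
\]
The first two derivatives of $\ee$ and $\cc$ are $O(r^{-2})$. Moreover $\ee'=\cc/(\sqrt2\,r^2)$ is orthogonal to $\ee$.

Let $k\in\R$, let $\chi\in C_0^\infty(1,2)$ have norm one, and set $u_L=L^{-1/2}\chi(x/L)e^{ikx}\cc(x)$. Then $\|u_L\|=1$, $Mu_L=0$ and $\|(\B_\epsilon-\epsilon^2k^2)u_L\|=O(1/L)$ as $L\to\infty$. This proves item 2.

\subsection{A maximal estimate}
We decompose $u$ pointwise as
\[
u=\psi\,\ee+w\,,\qquad \psi=u\cdot\bar\ee\,,\qquad w\perp\ee\,.
\]
On $\ee^\perp$ we have $K\le0$. So, for $\tau\ge0$,
\begin{equation}\label{eq:point}
|(K-\tau)u|^2\ge(r-\tau)^2|\psi|^2+\tau^2|w|^2\,.
\end{equation}
Define $s(\tau)=(1-\tau^{-2})^{1/2}$ for $\tau>1$, and $s(\tau)=0$ for $0<\tau\le1$.

\begin{lemma}\label{lem:max}
Let $0<\epsilon\le1$, $\varrho\ge0$, $\Lambda_r\le\varrho\epsilon$ and $\tau>0$. For $u\in C_0^\infty(\R,\C^3)$ with $\|u\|=1$ set
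\[
f=(\B_\epsilon-\Lambda)u\,,\qquad F=\|f\|+(1+\varrho)\epsilon\,,\qquad Q=\|(K-\tau)u\|\,.
\]
Then
\begin{align}
\epsilon\|u'\|&\le F^{1/2}\,,\label{eq:e1}\\
\tau\,(1-2\|u_2\|^2)&\le\|f\|\,,\label{eq:e2}\\
Q^2&\le F^2+4\epsilon F^{1/2}\|u_1\|\,.\label{eq:e3}
\end{align}
If $\tau\ge1/2$, then, with $s=s(\tau)$ and an absolute constant $C$,
\begin{equation}\label{eq:key}
Q^2\le C\,(F^2+\epsilon sF^{1/2})\,.
\end{equation}
\end{lemma}

\begin{proof}
We pair $f$ with $u$, $Pu$ and $(K-\tau)u$, and integrate by parts:
\begin{align*}
\Re\langle f,u\rangle&=\epsilon^2\|u'\|^2-\Lambda_r\,,\\
\Im\langle f,Pu\rangle&=-\tau\langle u,Pu\rangle=-\tau(1-2\|u_2\|^2)\,,\\
\Im\langle f,(K-\tau)u\rangle&=Q^2+\epsilon^2\Im\langle u',K'u\rangle=Q^2-2\epsilon^2\Re\langle u_2',u_1\rangle\,.
\end{align*}
The second line uses that $PM$ is real and symmetric. The third uses $K'u=-i(u_2,-u_1,0)$ and $\langle u_1',u_2\rangle=-\langle u_1,u_2'\rangle$. The first two lines give \eqref{eq:e1} and \eqref{eq:e2}. The third gives $Q^2\le FQ+2\epsilon F^{1/2}\|u_1\|$, hence \eqref{eq:e3}.

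Now let $\tau\ge1/2$. The first component of $\ee$ has square $x^2/(2r^2)=s(r)^2/2$, and $t\mapsto s(t)^2$ is $2$-Lipschitz. Therefore
\[
|u_1|^2\le s(r)^2|\psi|^2+2|w|^2\le\big(s^2+2|r-\tau|\big)|\psi|^2+2|w|^2\,.
\]
We have $\|\psi\|,\|w\|\le1$, and \eqref{eq:point} gives $\|(r-\tau)\psi\|\le Q$ and $\|w\|\le2Q$. Hence $\|u_1\|^2\le s^2+6Q$. Inserting this in \eqref{eq:e3} and using $\epsilon\le F$, we find
\[
Q^2\le F^2+4\epsilon sF^{1/2}+4\sqrt6\,F^{3/2}Q^{1/2}\,.
\]
By Young's inequality the last term is at most $Q^2/2+CF^2$, which proves \eqref{eq:key}.
\end{proof}

\section{The model on the line}\label{s3}
\subsection{The case $|\Im\Lambda-1|\ge T\epsilon$}

\begin{proposition}\label{prop:far}
For every $\varrho>0$ there are $T,C,\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$, $\Lambda_r\le\varrho\epsilon$, $\tau>0$ and $|\tau-1|\ge T\epsilon$, then $\Lambda\notin\sigma(\B_\epsilon)$ and
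\[
\|(\B_\epsilon-\Lambda)^{-1}\|\le\frac Cm\,,\qquad
m=\begin{cases}\tau&\text{if }\tau\le1/2\,,\\ 1-\tau&\text{if }1/2<\tau<1\,,\\ (\epsilon s(\tau))^{2/3}&\text{if }\tau>1\,.\end{cases}
\]
In the last two cases $m\ge\epsilon$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem:max}. By \eqref{eq:crit} it suffices to prove $m\le C\|f\|$.

\medskip\noindent{\bf Case 1: $\tau\le1/2$.}
Suppose that $\|f\|\le\tau/9$. Then $F\le1/18+(1+\varrho)\epsilon$, so \eqref{eq:e3} gives $Q<1/6$ for small $\epsilon$. The third component of $Mu$ is $-u_2$, and so
\[
\|u_2\|\le\|Ku\|\le Q+\tau<2/3\,.
\]
Now \eqref{eq:e2} gives $\|f\|>\tau/9$, a contradiction.

\medskip\noindent{\bf Case 2: $1/2<\tau<1$.}
Here $s=0$, and both $r-\tau$ and $\tau$ are at least $1-\tau$. By \eqref{eq:point} and \eqref{eq:key}, $1-\tau\le Q\le CF$.

\medskip\noindent{\bf Case 3: $\tau>1$.}
We claim that
\begin{equation}\label{eq:unc}
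\epsilon s\le22\,QF^{1/2}\,.
\end{equation}
If $Q>1/2$ this follows from $\epsilon s\le\epsilon\le F^{1/2}$. Let $Q\le1/2$, and note that $Q>0$ by \eqref{eq:point}. Put $x_0=\sqrt{\tau^2-1}=s\tau$. Since $r+\tau\le|x|+2\tau$,
\[
|r-\tau|=\frac{|x|+x_0}{r+\tau}\,\big||x|-x_0\big|\ge\frac s2\,\big||x|-x_0\big|\,.
\]
So the set $E=\{|r-\tau|<2Q\}$ has measure at most $16Q/s$. Outside $E$, \eqref{eq:point} gives $|(K-\tau)u|\ge2Q|u|$, whence $\int_{\R\setminus E}|u|^2\le1/4$. As $\|u\|_\infty^2\le\|u\|\|u'\|$, we obtain
\[
\frac34\le\int_E|u|^2\le\frac{16Q}{s}\|u'\|\,,
\]
and \eqref{eq:unc} follows from \eqref{eq:e1}. Combining \eqref{eq:unc} with \eqref{eq:key} gives $(\epsilon s)^2\le C(F^3+\epsilon sF^{3/2})$. Therefore $\epsilon s\le CF^{3/2}$.

\medskip
In Cases 2 and 3 we have thus shown, with an absolute constant $C$, that
\[
m\le C\|f\|+C(1+\varrho)\epsilon\,.
\]
Take $T\ge2$ and $\epsilon_0\le1/T$. In Case 2, $m\ge T\epsilon$. In Case 3, $s^2\ge1-1/\tau\ge T\epsilon/2$. In both cases $m\ge(T/2)^{1/3}\epsilon$, so for large $T$ the last term is absorbed by the left-hand side.
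\end{proof}

\subsection{Comparison with the complex harmonic oscillator}\label{ss:osc}
Let
\[
\hg=-\frac{d^2}{dy^2}+\frac i2y^2\,,\qquad D(\hg)=\{v\in H^2(\R)\,|\,y^2v\in L^2(\R)\}\,.
\]
This operator is maximally accretive and has compact resolvent. Its adjoint is $-d^2/dy^2-iy^2/2$ on the same domain. Its spectrum consists of the algebraically simple eigenvalues $z_n$, $n\ge1$. See \cite{Da} and \cite[Chapter 14]{He}.

The dilation $x=\epsilon^{1/2}y$ turns $H_\epsilon=-\epsilon^2d^2/dx^2+ix^2/2$ into $\epsilon\hg$. Set $G=(H_\epsilon+\epsilon)^{-1}$. By the closed graph theorem, $y^2(\hg^*+1)^{-1}$ and $\frac d{dy}(\hg^*+1)^{-1}$ are bounded. Taking adjoints and rescaling, we obtain for $g\in C_0^\infty(\R)$
\begin{equation}\label{eq:G}
\epsilon\|Gg\|+\|G(x^2g)\|+\epsilon^{3/2}\|G(g')\|\le C\|g\|\,.
\end{equation}
Let $J:L^2(\R)\to L^2(\R,\C^3)$ be the isometry $J\psi=\psi\ee$. Its adjoint is $J^*f=f\cdot\bar\ee$.

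\begin{lemma}\label{lem:comp}
There is $C>0$ such that, for $0<\epsilon\le1$,
\[
\|(\B_\epsilon-i+\epsilon)^{-1}-JGJ^*\|\le C\,.
\]
\end{lemma}

\begin{proof}
Let $u=\psi\ee+w\in C_0^\infty$ have norm one, and let $f=(\B_\epsilon-i+\epsilon)u$. By \eqref{eq:acc}, $\epsilon\le\|f\|$. Apply \eqref{eq:key} with $\varrho=0$ and $\tau=1$, so that $s=0$ and $F\le2\|f\|$. With \eqref{eq:point} this gives
\begin{equation}\label{eq:small}
\|(r-1)\psi\|+\|w\|+\epsilon\le C\|f\|\,.
\end{equation}
Since $\ee'\perp\ee$, we have $u\cdot\bar\ee'=w\cdot\bar\ee'$, and hence
\[
\psi''=u''\cdot\bar\ee+2(w\cdot\bar\ee')'-u\cdot\bar\ee''\,.
\]
Furthermore,
\[
J^*f=-\epsilon^2u''\cdot\bar\ee+i(r-1)\psi+\epsilon\psi\,,\qquad
\frac{x^2}2-(r-1)=\frac{x^2}2\,\frac{r-1}{r+1}\,.
\]
Together these give
\[
(H_\epsilon+\epsilon)\psi=J^*f+\frac i2\,x^2\,\frac{r-1}{r+1}\,\psi-2\epsilon^2(w\cdot\bar\ee')'+\epsilon^2u\cdot\bar\ee''\,.
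\]
We apply $G$, and use \eqref{eq:G} and \eqref{eq:small}:
\[
\|\psi-GJ^*f\|\le C\big(\|(r-1)\psi\|+\epsilon^{1/2}\|w\|+\epsilon\big)\le C\|f\|\,.
\]
Thus $\|u-JGJ^*f\|\le\|w\|+\|\psi-GJ^*f\|\le C\|f\|$. Since $C_0^\infty$ is a core, the multiples of such $f$ are dense in $L^2$, and the lemma follows.
\end{proof}

\subsection{Point spectrum}
Put $d(\Lambda)=\min_{n\ge1}|\Lambda-\kappa_n^0(\epsilon)|$.

\begin{proposition}\label{prop:near}
For every $Z>0$ there are $C,C_1,\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item[(a)] If $|\Lambda-i|\le Z\epsilon$ and $d(\Lambda)\ge C_1\epsilon^2$, then $\Lambda\notin\sigma(\B_\epsilon)$ and $\|(\B_\epsilon-\Lambda)^{-1}\|\le C/d(\Lambda)$.
\item[(b)] If $|z_n|\le Z$, the disc $|\Lambda-\kappa_n^0(\epsilon)|<C_1\epsilon^2$ contains exactly one point of $\sigma(\B_\epsilon)$, and it is an algebraically simple eigenvalue.
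\end{enumerate}
\end{proposition}

\begin{proof}
Set
\[
A_0=\epsilon JGJ^*\,,\qquad A_1=\epsilon(\B_\epsilon-i+\epsilon)^{-1}\,,\qquad A_t=A_0+t(A_1-A_0)\,.
\]
Then $\|A_1\|\le1$, and $\|A_t-A_0\|\le C\epsilon$ for $t\in[0,1]$ by Lemma \ref{lem:comp}. The operator $A_0$ is unitarily equivalent to $(\hg+1)^{-1}\oplus0$, which does not depend on $\epsilon$.

Write $\Lambda=i+\epsilon z$ with $|z|\le Z+1$, and let $\delta=\min_n|z-z_n|=d(\Lambda)/\epsilon$. For $\delta>0$, the operator $1-(z+1)A_0$ has an inverse, which is unitarily equivalent to
\[
\big(1+(z+1)(\hg-z)^{-1}\big)\oplus1\,.
\]
The poles of $(\hg-z)^{-1}$ are simple and $z$ stays in a compact set, so this inverse has norm at most $C/\delta$. A Neumann series now shows that, for $C_1$ large enough,
\begin{equation}\label{eq:neu}
\|(1-(z+1)A_t)^{-1}\|\le\frac{2C}\delta\qquad\text{if }\delta\ge C_1\epsilon\,,\ t\in[0,1]\,.
\end{equation}
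Since $\B_\epsilon-\Lambda=(1-(z+1)A_1)(\B_\epsilon-i+\epsilon)$, we get
\[
(\B_\epsilon-\Lambda)^{-1}=\epsilon^{-1}A_1\big(1-(z+1)A_1\big)^{-1}\,,
\]
and (a) follows.

For (b), let $C_1\epsilon_0\le1/2$, and let $\Gamma$ be the image of the circle $|z-z_n|=C_1\epsilon$ under $z\mapsto(z+1)^{-1}$. By \eqref{eq:neu}, $\Gamma$ avoids the spectrum of every $A_t$. The Riesz projection of $A_t$ along $\Gamma$ is continuous in $t$, so its rank is constant. At $t=0$ the rank is one. Hence the spectrum of $A_1$ inside $\Gamma$ is a single algebraically simple eigenvalue. The spectral mapping theorem for the resolvent gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}
Items 1 and 2 were proved in Section \ref{s2}. Item 3 is Proposition \ref{prop:near}(b) with $Z=|z_N|$.

For item 4 we may assume $\tau>0$. Take $T$ from Proposition \ref{prop:far}, and take $C_1$ from Proposition \ref{prop:near} with $Z=T+\varrho+1$. Let $\epsilon_0$ be suitable for both. Put
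\[
\theta=N_\varrho+\tfrac12-\varrho\in(0,1]\,,\qquad \hat R_0=\max(2,\,C_1/\theta,\,1/\epsilon_0)\,.
\]
The hypothesis on $\hat R$ implies $\epsilon<\epsilon_0$ and $\hat R\epsilon<1$. Consequently,
\begin{equation}\label{eq:elem}
\frac1\epsilon\le\frac1{\hat R\epsilon^2}\,,\qquad
\frac1{\epsilon^{2/3}}\le\frac1{\hat R\epsilon^{5/3}}\,,\qquad
\frac1\tau\le\frac{\epsilon^{2/3}}{\tau^2}+\frac1{\epsilon^{2/3}}\,.
\end{equation}

If $|\tau-1|\ge T\epsilon$, Proposition \ref{prop:far} bounds the resolvent by $C(1/\tau+1/\epsilon)$. If $\Lambda_r\le-\epsilon$, \eqref{eq:acc} bounds it by $1/\epsilon$. In both cases \eqref{eq:res} follows from \eqref{eq:elem}.

Otherwise $|\Lambda-i|\le Z\epsilon$. For $n\le N_\varrho$ we have $|\Lambda-\kappa_n^0|\ge\hat R\epsilon^2$ by assumption. For $n>N_\varrho$,
\[
|\Lambda-\kappa_n^0|\ge\big(n-\tfrac12-\varrho\big)\epsilon\ge\theta\epsilon\ge\theta\hat R\epsilon^2\,.
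\]
Thus $d(\Lambda)\ge\theta\hat R\epsilon^2\ge C_1\epsilon^2$, and Proposition \ref{prop:near}(a) gives \eqref{eq:res}.

Finally, let $|\tau-1|\ge\eta$. If $T\epsilon\le\eta$, Proposition \ref{prop:far} bounds the resolvent by $C_\eta(1/\tau+\epsilon^{-2/3})$, and \eqref{eq:elem} gives \eqref{eq:old}. If $T\epsilon>\eta$, then $\epsilon^{-1/3}\le(T/\eta)^{1/3}$, and \eqref{eq:old} follows from \eqref{eq:res}. \qed

\begin{remark}
In the strip $0\le\Lambda_r\le\varrho\epsilon$, the bounds of Propositions \ref{prop:far} and \ref{prop:near} are optimal up to a constant at every point. Apart from Case 3, items 2 and 3 show that they are at most $C/{\rm dist}(\Lambda,\sigma(\B_\epsilon))$. In Case 3, take $u=\chi((x-x_0)/\ell)\,\ee$, where $\chi\in C_0^\infty(-1,1)$ is fixed and $\ell=(\epsilon^2/s)^{1/3}\le s$. On the support of $u$ we have $|r-\tau|\le2s\ell$, so that
\[
\|(\B_\epsilon-\Lambda)u\|\le C(\epsilon^2\ell^{-2}+s\ell+\varrho\epsilon)\|u\|\le C(\epsilon s)^{2/3}\|u\|\,.
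\]
\end{remark}

\section{Finite intervals}\label{s4}
\subsection{The limit problem}
The operator $\B_\epsilon^I$ is a bounded perturbation of the Dirichlet Laplacian. It therefore has the stated domain and a compact resolvent. Let
\[
V=\{v\in H^1_0(I,\C^3)\,|\,Mv=0\}=\{\varphi\,\bb\,|\,\varphi\in H^1_0(I)\}\,.
\]
Then $\rho_0$ is the minimum of $\|v'\|^2/\|v\|^2$ on $V\setminus\{0\}$. For $f\in L^2(I,\C^3)$ define $S_0f\in V$ by
\[
\langle(S_0f)',v'\rangle=\langle f,v\rangle\qquad\text{for all }v\in V\,.
\]
The operator $S_0$ is compact and selfadjoint, and its largest eigenvalue is $1/\rho_0$.

\subsection{Upper bound}
We have $\Re\langle\B_\epsilon^Iu,u\rangle=\epsilon^2\|u'\|^2$. By Poincar\'e's inequality, $S_\epsilon=\epsilon^2(\B_\epsilon^I)^{-1}$ exists and is bounded from $L^2$ to $H^1_0$, uniformly in $\epsilon$. We claim that $\|S_\epsilon-S_0\|\to0$ as operators on $L^2$.

Let $\epsilon_j\to0$, $\|f_j\|=1$ and $u_j=S_{\epsilon_j}f_j$. Along a subsequence, $f_j\to f$ weakly in $L^2$, and $u_j\to u$ weakly in $H^1_0$ and strongly in $L^2$. Since $Mu_j=\epsilon_j^2(f_j+u_j'')$ tends to zero in distributions, $u\in V$. For $v\in V$ we have $\langle Mu_j,v\rangle=0$, and so $\langle u_j',v'\rangle=\langle f_j,v\rangle$. Hence $u=S_0f=\lim S_0f_j$. Every sequence $(S_{\epsilon_j}-S_0)f_j$ thus has a subsequence tending to zero, which proves the claim.

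By continuity of Riesz projections, $S_\epsilon$ has an eigenvalue tending to $1/\rho_0$. So $\epsilon^{-2}\B_\epsilon^I$ has an eigenvalue tending to $\rho_0$.

\subsection{Lower bound and proof of Theorem \ref{thm:interval}}
Let $\B_{\epsilon_j}^Iu_j=\Lambda_ju_j$ with $\|u_j\|=1$ and $\epsilon_j\to0$, and suppose that $\epsilon_j^{-2}\Re\Lambda_j\to\rho<\infty$. Pairing the equation with $u_j$ gives $\|u_j'\|^2\to\rho$ and $|\Im\Lambda_j|\le\sup_Ir$. Along a subsequence, $\Lambda_j\to i\tau$, and $u_j\to u$ weakly in $H^1_0$ and strongly in $L^2$. In the limit, $\|u\|=1$ and $(K-\tau)u=0$.

If $\tau\ne0$, the matrix $K(x)-\tau$ is invertible for all but at most two values of $x$, which would force $u=0$. Hence $\tau=0$ and $u\in V$, so that $\rho\ge\|u'\|^2\ge\rho_0$. Together with the upper bound, this proves Theorem \ref{thm:interval}. \qed

\end{document}
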